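\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Local}{\mathsf{Local}}
\newcommand{\Decompose}{\mathsf{Decompose}}

\begin{document}
\title{\bf Maximal $2$-Connected Subgraphs of Directed Graphs\\ by Marking Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chechik, Hansen, Italiano, Loitzenbauer, and Parotsidis [SODA 2017] proved that the maximal $2$-edge-connected and $2$-vertex-connected subgraphs of a digraph with $m$ edges can be found deterministically in $O(m^{3/2})$ time, and the maximal $k$-edge-connected subgraphs, for constant $k$, in $O(m^{3/2}\log n)$ time. Their proof develops three local searches and relies on earlier algorithms for strong bridges, strong articulation points, and minimum cuts.

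We give a short proof of all three bounds that uses only graph search and path reversal. One elementary lemma on rooted trees both guides the local search and replaces the three global cut algorithms. The factor $\log n$ disappears along the way.
\end{abstract}

\section{Introduction}

The maximal $k$-connected subgraphs of a graph are what remains when small cuts are removed for as long as possible. This paper gives an elementary way to carry out that process quickly in directed graphs.

\smallskip\noindent\textbf{Problem definition and related concepts.}
Consider a digraph $G$ with $m$ edges and $n$ vertices, none of them isolated. It is \emph{$k$-edge-connected} if it is strongly connected after the deletion of any set of fewer than $k$ edges. It is \emph{$2$-vertex-connected} if $n\ge3$ and it is strongly connected after the deletion of any set of at most one vertex. The task is to list the inclusion-maximal subgraphs of $G$ with one of these properties. These differ from the $k$-connected \emph{components}, whose vertices may be connected through the rest of $G$.

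\smallskip\noindent\textbf{Our results.}
We describe one deterministic algorithm that finds, in $O(m^{3/2})$ time, the maximal $k$-edge-connected subgraphs for any constant $k\ge 2$ (Theorem~\ref{th:edge}) or the maximal $2$-vertex-connected subgraphs (Theorem~\ref{th:vertex}). For $k=2$ this is the main result of Chechik et al.~\cite{CHILP}. For $k>2$ it improves their bound by a factor of $\log n$. Their bounds for undirected graphs follow as well (Theorem~\ref{th:undirected}). The proofs assume only the textbook properties of depth-first search (DFS).

\smallskip\noindent\textbf{Related work.}
\emph{Maximal subgraphs of digraphs.}
Henzinger et al.~\cite{HKL} obtained $O(n^2)$ time for $k=2$. The algorithms of~\cite{CHILP} search locally around vertices that have lost an edge, and call a global cut algorithm when these searches fail; see also~\cite{CH} for this scheme. The global algorithms rest on linear-time set union or dominators for $k=2$~\cite{GT,Geo,ILS}, and on Gabow's matroid method for $k>2$~\cite{Gabow}.

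The simplest later treatment we know is by Forster et al.~\cite{FNSYY}. Their local search reverses paths to random vertices, which gives expected time $O(k^{3/2}m^{3/2}\log n)$ for edge connectivity. The global step is still Gabow's algorithm. Their dependence on $k$ is polynomial, whereas ours, like that of~\cite{CHILP}, is $k^{O(k)}$. Georgiadis et al.~\cite{GKKPP} combine local search with a random sample that hits large sets in order to compute edge-connected components.

\emph{Borrowed ideas.}
The list of vertices that have lost an edge, and the branching over a few paths to reverse, come from~\cite{CHILP}. The reduction from vertex cuts to edge cuts is classical~\cite{ET} and is applied to local searches in~\cite{FNSYY}. Cutting a tree greedily from the leaves is folklore (see~\cite{KM}), and small sets that detect all balanced cuts have been studied in undirected graphs~\cite{KSS,FM}. Our contribution is to show that this one device does both the local and the global work in the directed problems.

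\smallskip\noindent\textbf{Key Ideas.}
In a weighted rooted tree one can mark $O(1/\eps)$ vertices so as to hit every set that has more than an $\eps$ fraction of the weight and is entered by few tree edges. We use this twice.

Locally, suppose $u$ lies in a small set $X$ with few leaving edges, and grow a tree from $u$ to twice the size of $X$. The part of the tree \emph{outside} $X$ is heavy and is entered by few edges. So one of $O(1)$ marks lies outside $X$, and reversing the path to it removes one edge from the cut.

Globally, suppose every small cut has more than $\sqrt m$ edges on each side. Then $O(\sqrt m)$ marks in two spanning trees include a vertex \emph{inside} the smallest side. Local searches from the marks find a cut at a cost of $O(\sqrt m)$ per edge of that side. This is slower than a global cut algorithm, but the recursion can afford it.

\smallskip\noindent\textbf{Outline.}
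Section~\ref{sec:prelim} contains definitions and three basic lemmas. Section~\ref{sec:edge} gives the algorithm and settles edge connectivity. Section~\ref{sec:vertex} adds the two facts needed for vertex connectivity, and Section~\ref{sec:undirected} treats undirected graphs.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$; hidden constants may depend on $k$. In the \emph{edge case}, a digraph is \emph{solid} if it is $k$-edge-connected and has at least two vertices. (A vertex in no solid subgraph is a maximal $k$-edge-connected subgraph by itself.) In the \emph{vertex case} we set $k=2$, and solid means $2$-vertex-connected. Graphs have no loops, and we allow parallel edges only in the edge case, as they do not affect vertex connectivity. Isolated vertices are discarded whenever they arise.

Let $H=(V,E)$ be a digraph with $m$ edges, and let $H^R$ be its reverse. For $S\subseteq V$, let $\vol(S)$ be the number of edges with tail in $S$.

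\begin{definition}
Let $S\subseteq V$ be nonempty. In the edge case, put $Z(S)=\emptyset$, and call $S$ an \emph{out-side} if $S\ne V$ and fewer than $k$ edges leave $S$. In the vertex case, let $Z(S)$ be the set of heads of the edges leaving $S$, and call $S$ an \emph{out-side} if $|Z(S)|\le1$ and $S\cup Z(S)\ne V$. The \emph{volume} of an out-side is $\vol(S)$. \emph{Splitting} $H$ along it produces the induced subgraphs
\[
H_1=H[S\cup Z(S)]\qquad\text{and}\qquad H_2=H[V\setminus S].
\]
An \emph{in-side} of $H$ is an out-side of $H^R$, with its volume and $Z(S)$ taken in $H^R$. A \emph{side} is an out-side or an in-side, and $a(H)$ is the least volume of a side.
\end{definition}

If $m\ge3k$ and $H$ has no side, then $H$ is solid. Indeed, it has enough vertices, and if deleting fewer than $k$ edges (resp., vertices) left it not strongly connected, the set then reachable from a suitable vertex would be an out-side.

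\begin{lemma}\label{lem:split}
Split $H$ along a side into $H_1,H_2$, with $m_1,m_2$ edges, and let $\ell=m-\max\{m_1,m_2\}$.
\begin{enumerate}
\item[\textup{(a)}] $H_1$ and $H_2$ are edge-disjoint, and the maximal solid subgraphs of $H$ are those of $H_1$ together with those of $H_2$.
\item[\textup{(b)}] $\ell\ge\max\{1,a(H)\}$.
\item[\textup{(c)}] If $m\ge3k$, then $a(H)\le 2m/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let the side be an out-side $S$, and put $Z=Z(S)$. Then $S^*=V\setminus(S\cup Z)$ is an in-side.

(a) The two parts share at most one vertex, hence no edge. Deleting $Z$ and the fewer than $k$ edges from $S$ to $S^*$ (none in the vertex case) leaves any solid subgraph strongly connected. So a solid subgraph cannot meet both $S$ and $S^*$, and it lies in exactly one part. Every solid subgraph containing it lies in the same part.

(b) No edge incident to $S$ is in $H_2$, and no edge incident to $S^*$ is in $H_1$. Each of the two sides is incident to at least $\max\{1,a(H)\}$ edges.

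(c) Only edges from $S$ to $S^*$ count towards the volumes of both sides. Hence $2a(H)\le m+k\le 4m/3$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $u\in X\subseteq V$, and reverse the edges of a simple path from $u$ to $t$. If $t\notin X$, then $\vol(X)$ and the number of edges leaving $X$ both drop by one. Otherwise neither changes.
\end{lemma}
\begin{proof}
The path leaves $X$ once more than it enters $X$ if $t\notin X$, and equally often otherwise. The only effect on out-degrees is to move one unit from $u$ to $t$.
\end{proof}

The next lemma is our main tool. Trees are directed away from the root.

\begin{lemma}\label{lem:marks}
Let $T$ be a rooted tree with nonnegative vertex weights of total $W$, and let $\eps>0$. In linear time we can mark the root and at most $k/\eps$ other vertices so that every vertex set of weight more than $\eps W$ that is entered by fewer than $k$ edges of $T$ contains a mark.
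\end{lemma}
\begin{proof}
Work from the leaves up. The \emph{load} of a vertex is its weight plus the loads of its unmarked children. Mark a vertex if it is the root or its load exceeds $\eps W/k$. The loads of the marks sum to $W$, which bounds their number.

A set that has no mark and is entered by fewer than $k$ tree edges is a union of fewer than $k$ connected pieces of $T$. Each piece weighs at most the load of its top vertex, which is at most $\eps W/k$.
\end{proof}

\section{Maximal $k$-edge-connected subgraphs of a digraph}\label{sec:edge}

We first find a side near a given vertex, and then build the whole decomposition from this operation.

\subsection{Finding an out-side locally}

This subsection concerns the edge case. Given a vertex $u$ of $H$ and an integer $\Delta\ge1$, we call the following procedure with $i=0$. The parameter $i$ counts the paths that are currently reversed.

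\medskip\noindent\textbf{Procedure} $\Search(i)$
\begin{enumerate}
\item Search the current graph from $u$, in any order, until $2\Delta$ edges have been scanned or no reachable edge is left. Let $R$ be the set of reached vertices and $T$ the search tree.
\item If fewer than $2\Delta$ edges were scanned and $R\ne V$, report $R$.
\item Otherwise, if $i<k-1$, weight each vertex of $T$ by its number of scanned outgoing edges and apply Lemma~\ref{lem:marks} with $\eps=1/6$. For each mark $t$, reverse the path of $T$ from $u$ to $t$, call $\Search(i+1)$, and undo the reversal.
\end{enumerate}

\begin{lemma}\label{lem:search}
$\Search(0)$ takes $O(\Delta)$ time and reports $O(1)$ sets. Each reported set $R$ is an out-side of $H$ with $u\in R$ and $|R|+\vol(R)=O(\Delta)$. If $u$ lies in an out-side $X$ with $\vol(X)\le\min\{\Delta,4m/5\}$, then a set is reported that is contained in $X$ or has at most $k-2$ leaving edges in $H$.
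\end{lemma}
\begin{proof}
There are at most $(6k+1)^k$ calls, each taking $O(\Delta)$ time. A set reported by $\Search(i)$ has no leaving edge and has volume below $2\Delta$ in the current graph. By Lemma~\ref{lem:reverse}, in $H$ it has at most $i$ leaving edges and volume below $2\Delta+i$.

For the last claim, say that a call is \emph{good} if all its $i$ reversed paths end outside $X$. The first call is good. Consider a good call with $i$ as large as possible. By Lemma~\ref{lem:reverse}, at most $k-1-i$ edges now leave $X$, and $\vol(X)$ has not grown.

If $i=k-1$, the search stays in $X$ and scans at most $\Delta$ edges, so it reports a subset of $X$. If $i<k-1$ and the call reports a set, that set has at most $k-2$ leaving edges in $H$.

Otherwise $i<k-1$, and the call scans either $2\Delta$ edges or all $m$ edges. At most $\min\{\Delta,4m/5\}$ of them have their tail in $X$, so $R\setminus X$ carries at least a fifth of the weight of $T$. Fewer than $k$ tree edges enter $R\setminus X$, since each of them leaves $X$. Thus $R\setminus X$ contains a mark. This mark yields a good call $\Search(i+1)$, contrary to the choice of $i$.
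\end{proof}

\subsection{Computing the maximal subgraphs}\label{sec:main}

This subsection applies to both the edge case and the vertex case, given the following two properties.
\begin{enumerate}
\item[(P1)] There is a procedure $\Local(H,u,\Delta)$ that runs in $O(\Delta)$ time and either fails or returns an out-side $S$ with $|S|+\vol(S)=O(\Delta)$. It does not fail if $u$ lies in an out-side of volume at most $\min\{\Delta,2m/3\}$.
\item[(P2)] If $T$ is a spanning DFS tree of $H$, and $S$ is an inclusion-minimal in-side that avoids the root, then fewer than $k$ edges of $T$ enter $S$.
\end{enumerate}
In the edge case, (P1) follows from Lemma~\ref{lem:search} by returning any reported set, and (P2) holds by the definition of an in-side.

\begin{lemma}\label{lem:large}
Suppose $m\ge3k$ and $H$ has no side of volume at most $\sqrt m$. Then we can find a side in $O(a(H)\sqrt m)$ time if one exists, and otherwise detect in $O(m^{3/2})$ time that there is none.
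\end{lemma}
\begin{proof}
Run a DFS from an arbitrary vertex in each of $H$ and $H^R$. If one of them misses a vertex, the set it reaches is a side, and we return it. Otherwise apply Lemma~\ref{lem:marks} to both trees with $\eps=1/\sqrt m$, weighting each vertex by its in-degree in the graph searched. This gives $O(\sqrt m)$ marks. The time so far is $O(m)$, which is within both bounds. Now, for $\Delta=1,2,4,\dots$, run $\Local(H,u,\Delta)$ and $\Local(H^R,u,\Delta)$ for every mark $u$. Stop when a side is found, or after the first round with $\Delta\ge m$. A round costs $O(\Delta\sqrt m)$.

Suppose a side exists, and let $S$ be one of volume $a(H)$. By symmetry it is an in-side. We may take it to be inclusion-minimal, since passing to a subset cannot increase the volume. Its weight in the DFS tree of $H$ is $a(H)>\sqrt m=\eps m$. So $S$ contains a mark $u$: either it contains the root, or (P2) and Lemma~\ref{lem:marks} apply. By (P1) and Lemma~\ref{lem:split}(c), $\Local(H^R,u,\Delta)$ succeeds once $\Delta\ge a(H)$. The costs of the rounds form a geometric series, and both bounds follow.
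\end{proof}

The algorithm keeps a list $L$ of vertices that may lie in a side of small volume. The first call is $\Decompose(G,V(G))$. In every call, $m$ is the number of edges of the current graph $H$.

\medskip\noindent\textbf{Algorithm} $\Decompose(H,L)$
\begin{enumerate}
\item If $m<3k$, output the maximal solid subgraphs of $H$ by brute force and return.
\item While $L\ne\emptyset$ and no side has been found, pick $u\in L$ and run $\Local(H,u,\lceil\sqrt m\,\rceil)$ and $\Local(H^R,u,\lceil\sqrt m\,\rceil)$. If both fail, remove $u$ from $L$.
\item If no side has been found, apply Lemma~\ref{lem:large}. If $H$ has no side, output $H$ and return.
\item Split $H$ along the side found. For $j=1,2$, let $L_j$ consist of the vertices of $H_j$ that are in $L$ or have fewer incident edges in $H_j$ than in $H$, and call $\Decompose(H_j,L_j)$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
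$\Decompose(G,V(G))$ outputs exactly the maximal solid subgraphs of $G$.
\end{lemma}
\begin{proof}
We claim that $L$ always meets every side of $H$ of volume at most $\sqrt m$. This holds initially. Step~2 preserves it by (P1), as $\sqrt m\le2m/3$. For Step~4, let $S$ be a side of $H_j$ that avoids $L_j$. Its vertices have the same incident edges in $H_j$ as in $H$. So $S$ is a side of $H$ with the same volume, and it avoids $L$. Its volume therefore exceeds $\sqrt m\ge\sqrt{m_j}$, which proves the claim.

Lemma~\ref{lem:large} is used only when $L=\emptyset$, so its hypothesis holds, and a graph output in Step~3 is solid. The statement now follows from Lemma~\ref{lem:split}(a) and (b) by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:time}
$\Decompose(G,V(G))$ takes $O(m^{3/2})$ time on a graph $G$ with $m$ edges.
\end{lemma}
\begin{proof}
Give a call the potential $\Phi(H,L)=10m^{3/2}+|L|\sqrt m$, evaluated on entry. The first call has $\Phi\le12m^{3/2}$. A call that returns in Step~3 costs $O(\Phi)$. One that returns in Step~1 costs $O(1)$, which we charge to its parent. It remains to show that every other call is paid for by the drop in potential.

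Consider a call that removes $f$ vertices from $L$ and then splits along a side $S$, say an out-side. Let $\ell$ be as in Lemma~\ref{lem:split}. At most $\ell$ edges are \emph{deleted}, that is, belong to neither part. By Lemmas~\ref{lem:large} and~\ref{lem:split}(b), finding $S$ costs $O((f+\ell)\sqrt m)$.

Using doubly linked lists, we build $(H_1,L_1)$ afresh and turn $(H,L)$ into $(H_2,L_2)$ in place. This takes constant time per edge incident to $S$. Such an edge has its tail in $S$, comes from $Z(S)$, or is deleted, so there are at most $\vol(S)+|S|+\ell$ of them. Here $\vol(S)+|S|$ is $O(\sqrt m)$ if $S$ was found in Step~2. If it was found in Step~3, then $\ell\ge a(H)>\sqrt m$, so $\vol(S)+|S|=O(m)=O(\ell\sqrt m)$. Hence the call costs $O((f+\ell)\sqrt m)$, not counting its recursive calls.

Only the endpoints of deleted edges and the vertex of $Z(S)$, if any, lose edges, and only the latter can lie in both parts. So, with $L$ denoting the list on entry,
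\[
|L_1|+|L_2|\le|L|-f+2\ell+2\le|L|-f+4\ell .
\]
Since $m_1+m_2\le m$, we also have
\[
m_1^{3/2}+m_2^{3/2}\le m\sqrt{m-\ell}\le m^{3/2}-\tfrac12\ell\sqrt m .
\]
Together these give $\Phi(H,L)-\Phi(H_1,L_1)-\Phi(H_2,L_2)\ge(f+\ell)\sqrt m$.
\end{proof}

Since (P1) and (P2) hold in the edge case, we have proved our first theorem.

\begin{theorem}\label{th:edge}
For every constant $k\ge2$, a deterministic algorithm finds the maximal $k$-edge-connected subgraphs of a digraph in $O(m^{3/2})$ time.
\end{theorem}

\section{Maximal $2$-vertex-connected subgraphs of a digraph}\label{sec:vertex}

Only (P1) and (P2) need to be checked. In this section $k=2$, and sides of $H$ are those of the vertex case.

\begin{lemma}\label{lem:p1}
Property \textup{(P1)} holds in the vertex case.
\end{lemma}
\begin{proof}
Form a digraph $D$ from $H$ as follows. For each vertex $w$ with an incoming edge, add a \emph{gate} $w'$, redirect all edges entering $w$ to $w'$, and add the edge $(w',w)$. We store $D$, and its counterpart for $H^R$, along with $H$. This costs constant time for each edge that is copied or removed.

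The procedure $\Local(H,u,\Delta)$ runs the edge-case search of Lemma~\ref{lem:search} in $D$, from $u$, with parameter $2\Delta$. For each reported set $R$ it tests, in $O(\Delta)$ time, whether $R\cap V$ is an out-side of $H$. It returns the first such out-side, and fails if there is none.

Note that $u\in R\cap V$. Each $w\in Z(R\cap V)$ gives a path $v\to w'\to w$ in $D$ that starts inside $R$ and ends outside it, and these paths are edge-disjoint. Hence
\begin{equation}\label{eq:z}
|Z(R\cap V)|\ \le\ \text{number of edges of $D$ leaving $R$}\ \le\ 1 .
\end{equation}

Suppose $u$ lies in an out-side $S$ of $H$ with $\vol(S)\le\min\{\Delta,2m/3\}$. Let $X$ consist of $S$ and all gates that have an edge from $S$. At most one edge leaves $X$, namely $(z',z)$ if $Z(S)=\{z\}$. The volume of $X$ in $D$ is at most $2\vol(S)\le\min\{2\Delta,4m/3\}$. At least $m/3$ edges of $D$ have their tail outside $X$, so this volume is also at most $\frac45|E(D)|$.

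By Lemma~\ref{lem:search}, some reported set $R$ is contained in $X$ or has no leaving edge. In the first case, $R\cap V$ and $Z(R\cap V)$ both lie in $S\cup Z(S)\ne V$. In the second case $Z(R\cap V)=\emptyset$ by~\eqref{eq:z}, and $R\cap V\ne V$, since otherwise $R$ would contain every gate and be all of $V(D)$. In both cases, \eqref{eq:z} shows that $R\cap V$ is an out-side.
\end{proof}

\begin{lemma}\label{lem:p2}
Property \textup{(P2)} holds in the vertex case.
\end{lemma}
\begin{proof}
Let $c$ be the first vertex of $S$ discovered by the DFS, and let $z$ be its parent. Then $z\notin S$, so every edge entering the in-side $S$ has tail $z$. All of $S$ is reachable from $c$ within $S$, since the unreachable vertices would otherwise form a smaller in-side. A DFS makes every vertex that $c$ can reach through undiscovered vertices a descendant of $c$, so $S$ lies in the subtree of $c$. The only child of $z$ in that subtree is $c$. Hence $(z,c)$ is the only tree edge entering $S$.
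\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} now apply to the vertex case.

\begin{theorem}\label{th:vertex}
A deterministic algorithm finds the maximal $2$-vertex-connected subgraphs of a digraph in $O(m^{3/2})$ time.
\end{theorem}

\section{$k$-edge-connected subgraphs of undirected graphs}\label{sec:undirected}

For undirected graphs, the bounds of~\cite{CHILP} are $O(m\sqrt n)$ for $k=3$ and $O((m+n\log n)\sqrt n)$ for larger constant $k$. Faster algorithms are now known~\cite{GIKP,SY}. For completeness we recover both bounds from Theorem~\ref{th:edge} by a standard contraction argument (compare~\cite{GIKP}).

Insert the edges in batches of $n$. Maintain the partition of the vertices into the maximal $k$-edge-connected subgraphs of the graph inserted so far, singletons included. Maintain also the loopless multigraph $Q$ obtained by contracting each class. Insertions can only merge classes. A cut with fewer than $k$ edges cannot divide a class, so a union of classes induces a $k$-edge-connected subgraph exactly when its image in $Q$ does. We may therefore process a batch by adding it to $Q$, applying Theorem~\ref{th:edge} with every edge replaced by two opposite edges, and contracting the subgraphs found.

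Between batches, $Q$ has no $k$-edge-connected subgraph on two or more vertices. It can thus be broken into single vertices by at most $n-1$ successive cuts of fewer than $k$ edges each, so it has fewer than $kn$ edges. Each of the $\lceil m/n\rceil$ batches therefore takes $O(n^{3/2})$ time. As $n\le2m$, we obtain the following.

\begin{theorem}\label{th:undirected}
For every constant $k\ge2$, a deterministic algorithm finds the maximal $k$-edge-connected subgraphs of an undirected graph in $O(m\sqrt n)$ time.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{CH}
K.~Chatterjee and M.~Henzinger.
Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition.
\emph{J. ACM}, 61(3):15:1--15:40, 2014.

\bibitem{CHILP}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis.
Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs.
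In \emph{SODA}, pages 1900--1918, 2017. arXiv:1705.10709.

\bibitem{ET}
S.~Even and R.~E. Tarjan.
Network flow and testing graph connectivity.
\emph{SIAM J. Comput.}, 4(4):507--518, 1975.

\bibitem{FM}
U.~Feige and M.~Mahdian.
Finding small balanced separators.
In \emph{STOC}, 2006.

\bibitem{FNSYY}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms.
In \emph{SODA}, 2020. arXiv:1910.14344.

\bibitem{Gabow}
H.~N. Gabow.
A matroid approach to finding edge connectivity and packing arborescences.
\emph{J. Comput. Syst. Sci.}, 50(2):259--273, 1995.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{Geo}
L.~Georgiadis.
Testing 2-vertex connectivity and computing pairs of vertex-disjoint $s$-$t$ paths in digraphs.
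In \emph{ICALP}, pages 738--749, 2010.

\bibitem{GIKP}
L.~Georgiadis, G.~F. Italiano, E.~Kosinas, and D.~Pattanayak.
On maximal $k$-edge-connected subgraphs of undirected graphs.
arXiv:2211.06521, 2022.

\bibitem{GKKPP}
L.~Georgiadis, E.~Kipouridis, E.~Kosinas, C.~Papadopoulos, and N.~Parotsidis.
Computing the $(k+2)$-edge-connected components in $k$-edge-connected digraphs in subquadratic time.
In \emph{ICALP}, 2026. arXiv:2604.27474.

\bibitem{HKL}
M.~Henzinger, S.~Krinninger, and V.~Loitzenbauer.
Finding 2-edge and 2-vertex strongly connected components in quadratic time.
In \emph{ICALP}, pages 713--724, 2015.

\bibitem{ILS}
G.~F. Italiano, L.~Laura, and F.~Santaroni.
Finding strong bridges and strong articulation points in linear time.
\emph{Theor. Comput. Sci.}, 447:74--84, 2012.

\bibitem{KSS}
J.~Kleinberg, M.~Sandler, and A.~Slivkins.
Network failure detection and graph connectivity.
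\emph{SIAM J. Comput.}, 38(4), 2008.

\bibitem{KM}
S.~Kundu and J.~Misra.
A linear tree partitioning algorithm.
\emph{SIAM J. Comput.}, 6(1), 1977.

\bibitem{SY}
T.~Saranurak and W.~Yuan.
Maximal $k$-edge-connected subgraphs in almost-linear time for small $k$.
arXiv:2307.00147, 2023.

\end{thebibliography}
\end{document}
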